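\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\floor}[1]{\lfloor#1\rfloor}
\newcommand*{\chium}{\chi_{\mathrm{um}}}
\newcommand*{\chicf}{\chi_{\mathrm{cf}}}

\begin{document}

\title{Unique-maximum colorings of the square grid:\\
a short proof of the $5m/3$ bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheilaris and T\'oth proved that every unique-maximum coloring of the
$m\times m$ grid has at least $\frac53m-18\log_2m$ colors. We give a
short, self-contained proof of this theorem, with the smaller error term
$\log_{5/2}m$. Instead of determining the shape of a minimal separator,
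we count uniquely colored vertices along rows, columns, and paths with
one horizontal segment.
\end{abstract}

\section{Introduction}

This paper is about the number of colors needed to color a square grid in
the following way.

\begin{definition}
A coloring of the vertices of a graph $G$ by positive integers is
\emph{unique-maximum} if every path of $G$ has exactly one vertex
carrying the largest color of that path. It is \emph{conflict-free} if
every path has a vertex whose color is not repeated on that path. We
write $\chium(G)$ and $\chicf(G)$ for the least number of colors in a
coloring of the first and of the second kind, respectively.
\end{definition}

Unique-maximum colorings are also called \emph{ordered
colorings}~\cite{KMS} and \emph{vertex rankings}~\cite{rankings}, and
$\chium(G)$ equals the \emph{treedepth} of $G$~\cite{NO}. The parameter
arises in sparse matrix factorization~\cite{Liu} and in the search for
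local optima in graphs~\cite{LTT}. Conflict-free colorings come from
frequency assignment~\cite{ELRS}.

Let $G_m$ be the $m\times m$ grid. Bar-Noy et al.~\cite{BCLMZ} obtained
the lower bound $3m/2$ and the upper bound $2.519m$ for $\chium(G_m)$.
Cheilaris and T\'oth~\cite[theorem~5.1]{CT} showed that
\[
  \chium(G_m)\ge\tfrac53m-18\log_2m\qquad\text{for } m\ge2,
\]
and remarked, without giving the calculation, that the error term can be
lowered to $\log_{5/2}m$. They take a minimal separator of uniquely
colored vertices and show, by a topological argument, that it is a path
or a cycle in a grid with diagonals. Cycles are treated by contractions
along a staircase. Paths across the grid are treated in two subcases,
according to their length, and the longer ones require an analysis of the
directions of consecutive edges. Later, Chen~\cite{Chen} gave the
recursion $\chium(G_m)\ge m+\chium(G_{\lceil2m/5\rceil-1})$ for $m\ge5$.
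His argument considers separators that join two opposite sides, and it
handles the long ones by deforming them and inspecting local
configurations.

We prove the theorem of Cheilaris and T\'oth in its sharper form. From
their proof we keep the induction on grid minors, the distinction between
enclosing, corner-cutting and crossing separators, the treatment of the
second kind, and the positions of the two squares in
lemma~\ref{lem:crossing}. What changes is that we never pass to a minimal
separator, and never need to know what a separator looks like. For a
crossing separator we do not look for a square that avoids it, but only
for a square with $m$ of its vertices outside. (Chen's Large Cut Set
Lemma also lets a subgrid meet the separator.) We find these vertices on
$m$ disjoint paths, by an argument that is the same for separators of
every size. For an enclosing separator we discard the rows and columns
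that meet an enclosed component.

\paragraph{Paper organization.}
The remainder of this section fixes notation and proves two standard
facts. Section~\ref{sec:separators} contains the two counting lemmas, and
section~\ref{sec:bounds} derives the lower bounds from them.
Section~\ref{sec:discussion} discusses what remains open.

\subsection{Preliminaries}

The vertices of $G_m$ are the points $(x,y)$ with $x,y\in\{1,\dots,m\}$,
and two of them are adjacent if their distance is $1$. The vertex $(x,y)$
lies in column $x$ and row $y$. Row $1$ is the bottom row and row $m$ is
the top row. Rows $1$, $m$ and columns $1$, $m$ are the four \emph{sides},
and their union is the \emph{boundary} cycle. A \emph{$q$-square} is a
copy of $G_q$ on $q$ consecutive rows and $q$ consecutive columns.

A vertex of a colored graph is \emph{uniquely colored} if no other vertex
has its color. The next two facts are well known; see~\cite{KMS}
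and~\cite{rankings}, respectively.

\begin{proposition}\label{prop:separator}
If $U$ is the set of uniquely colored vertices in a unique-maximum
coloring of $G$, then $G-U$ is empty or disconnected.
\end{proposition}
\begin{proof}
If $G-U$ is not empty, its largest color occurs on two of its vertices.
No path of $G-U$ can join them.
\end{proof}

\begin{proposition}\label{prop:minor}
A unique-maximum coloring stays unique-maximum when we pass to a
subgraph, and when we contract an edge and give the new vertex the larger
color of the two ends.
\end{proposition}
\begin{proof}
The first claim is clear. A path in the contracted graph comes from a
connected subgraph of the original graph. The largest color of that
subgraph occurs only once in it, since two occurrences would be joined by
a path within it. So this color occurs only once after the contraction.
\end{proof}

\section{Counting the vertices of a separator}\label{sec:separators}

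The first lemma concerns sets that separate two opposite sides of the
grid. It does not involve colors.

\begin{lemma}\label{lem:crossing}
Let $q$ be a positive integer with $5q\le2m+1$. If a set $U$ of vertices
meets every path of $G_m$ from the top row to the bottom row, then some
$q$-square has at least $m$ vertices of $U$ outside it.
\end{lemma}
\begin{proof}
Put $h=\floor{q/2}$, so that $2q+h\le m$. Every column meets $U$. It is
therefore enough to find a $q$-square whose $q$ columns together contain
$q$ vertices of $U$ outside the square.

First try the square $Q_1$ in the bottom $q$ rows and in columns
$h+1,\dots,h+q$. If each of these columns has a vertex of $U$ above
row~$q$, we are done. Otherwise, for one of these columns, say column
$x$, the set $L=\{(x,y)\mid q<y\le m\}$ is disjoint from $U$.

Now take the square $Q_2$ in the top $q$ rows and in columns
$x-h,\dots,x-h+q-1$. These columns exist because $h<x\le h+q$ and
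$2q\le m$, and each is of the form $x+i$ with $|i|\le h$. For each such
column $x+i$, let $P_i$ be the path that runs in straight segments
through
\[
  (x,m),\qquad (x,q+|i|),\qquad (x+i,q+|i|),\qquad (x+i,1).
\]
It joins the top row to the bottom row, so $P_i-L$ meets $U$. The $q$
paths $P_i-L$ are pairwise disjoint: $P_0-L$ lies in column $x$, and the
others are nested on its left and on its right (see
figure~\ref{fig:lemmas}). They lie in the columns of $Q_2$, and they lie
below $Q_2$ because $q+h\le m-q$. Hence $Q_2$ is as required.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.42]
\footnotesize
\begin{scope}
  \fill[gray!20] (3.6,7.6) rectangle (8.4,12.4);
  \foreach \x in {1,...,12} \foreach \y in {1,...,12}
    \fill[gray] (\x,\y) circle (2pt);
  \draw[dashed] (2.6,0.6) rectangle (7.4,5.4);
  \draw[line width=2.5pt] (6,12)--(6,6);
  \draw[thick] (6,6)--(6,1);
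  \draw[thick] (5,1)--(5,6)--(7,6)--(7,1);
  \draw[thick] (4,1)--(4,7)--(8,7)--(8,1);
  \node[above] at (6,12.4) {$L$};
  \node at (9.4,10.5) {$Q_2$};
  \node at (1.8,3.5) {$Q_1$};
  \node[below] at (6,0.6) {$x$};
\end{scope}
\begin{scope}[xshift=15cm,yshift=-0.5cm,scale=2]
  \draw[line width=11pt,gray!35,line cap=round,line join=round]
    (2,3)--(2,5)--(4,5);
  \draw[line width=11pt,gray!35,line cap=round,line join=round]
    (3,2)--(5,2)--(5,4);
  \foreach \t in {1,2,5,6} {
    \draw (\t,1)--(\t,6);
    \draw (1,\t)--(6,\t);
  }
  \foreach \x in {1,...,6} \foreach \y in {1,...,6}
    \fill[gray] (\x,\y) circle (1pt);
  \draw (3,4)--(4,4)--(4,3);
  \foreach \x/\y in {3/4,4/4,4/3}
    \draw[fill=white] (\x,\y) circle (3.5pt);
  \foreach \x/\y in {2/4,3/5,4/5,5/4,5/3,4/2,3/3}
    \fill (\x,\y) circle (3.5pt);
  \node at (3.6,3.6) {$A$};
  \node at (1.65,5.35) {$a$};
  \node at (5.35,1.65) {$b$};
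\end{scope}
\end{tikzpicture}
\caption{Left: the paths of lemma~\ref{lem:crossing}, for $m=12$ and
$q=5$. Right: the sets $A$ (white) and $N$ (black) of
lemma~\ref{lem:enclosed}; the shaded sets are contracted into $a$
and~$b$.}
\label{fig:lemmas}
\end{figure}

The second lemma concerns components that lie in the interior of the
grid.

\begin{lemma}\label{lem:enclosed}
Let $U$ be the set of uniquely colored vertices in a unique-maximum
coloring of $G_m$ with $k$ colors. If some component $A$ of $G_m-U$ misses
the boundary, then $k\ge\chium(G_{m-r})+2r$ for some $r$ with
$1\le r\le m-2$.
\end{lemma}
\begin{proof}
The component $A$ meets $r$ consecutive rows and $c$ consecutive columns,
and by symmetry we may assume $c\le r\le m-2$. Let $N\subseteq U$ be the
set of vertices outside $A$ that have a neighbor in $A$. Each of the $r$
rows contains two vertices of $N$, one on the left of its part of $A$ and
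one on the right. The rows just above and just below $A$ each contain
another. Thus $|N|\ge2r+2$.

Keep only the rows and columns that miss $A$. Viewed as paths, they form
a subdivision of the grid with $m-r$ rows and $m-c$ columns. Every vertex
of $N$ that we kept is an inner vertex of one of the four subdivided
edges surrounding $A$. Each of these four has an end at the upper left
corner $a$ or at the lower right corner $b$ of the cycle they form.
Contract its inner vertices into that end, and contract the inner
vertices of every other subdivided edge into either end.

The result is a grid containing $G_{m-r}$, and its coloring is
unique-maximum by proposition~\ref{prop:minor}. All vertices of $N$ have
been deleted or merged into $a$ or $b$, so at least $|N|-2\ge2r$ colors
have disappeared.
\end{proof}

\section{The lower bounds}\label{sec:bounds}

We can now prove the main result. It contains the bound of Cheilaris and
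T\'oth, because $\log_{5/2}m\le\log_2m$.

\begin{theorem}\label{thm:main}
For $m\ge2$, $\chium(G_m)\ge\frac53m-\log_{5/2}m$.
\end{theorem}
\begin{proof}
Write $f(m)=\frac53m-\log_{5/2}m$, and note that $f(m-r)+2r\ge f(m)$ for
$1\le r<m$. We argue by induction on $m$. The $4$-cycle $G_2$ needs
$3>f(2)$ colors. Let $m\ge3$, take a unique-maximum coloring of $G_m$
with $k$ colors, and let $U$ be its set of uniquely colored vertices.

\smallskip
\noindent\textbf{Case 1:} \emph{Some component of $G_m-U$ misses the
boundary.} By lemma~\ref{lem:enclosed} and induction,
$k\ge f(m-r)+2r\ge f(m)$.

\smallskip
\noindent\textbf{Case 2:} \emph{The union of two perpendicular sides
contains two vertices of $U$.} Deleting these sides leaves $G_{m-1}$ and
removes at least two colors, so $k\ge f(m-1)+2\ge f(m)$.

\smallskip
\noindent\textbf{Case 3:} \emph{Neither of the above holds.} Then $G_m-U$
is not empty. By proposition~\ref{prop:separator} it has at least two
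components, and all of them meet the boundary. Hence $U$ disconnects the
boundary cycle, and so contains at least two of its vertices. Since
case~2 fails, any two boundary vertices in $U$ are non-corner vertices of
opposite sides. So there are exactly two, say in columns $1$ and $m$. The
rest of the boundary consists of two paths, one containing the top row and
one containing the bottom row, and these must lie in different components
of $G_m-U$. Thus $U$ meets every path from the top row to the bottom row.

If $m\le4$, we count one color from $U$ in each column and two more
colors in the top row, and get $k\ge m+2\ge f(m)$. If $m\ge5$, put
$q=\floor{(2m+1)/5}$, so that $2\le q<m$. By lemma~\ref{lem:crossing},
some $q$-square misses $m$ vertices of $U$, and therefore misses their
$m$ colors. By induction,
\[
  k\ge m+\chium(G_q)\ge m+\tfrac53q-\log_{5/2}q .
\]
If $q>2m/5$, the right side clearly exceeds $f(m)$. Otherwise
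$\log_{5/2}q\le\log_{5/2}m-1$, while $5q\ge2m-3$ gives
$m+\frac53q\ge\frac53m-1$. Again $k\ge f(m)$.
\end{proof}

As in~\cite{CT}, a bound for conflict-free colorings follows. For
completeness we include the deduction, which is that
of~\cite[section~4]{CT} with the games used there replaced by an
induction.

\begin{corollary}
For $m\ge2$, $\chicf(G_m)\ge\frac56m-\log_{5/2}m-1$.
\end{corollary}
\begin{proof}
This is trivial for $m\le3$. For $m\ge4$, put $n=\floor{m/2}$. By
theorem~\ref{thm:main} it suffices to show $\chicf(G_m)\ge\chium(G_n)$.

Split $G_{2n}\subseteq G_m$ into $2$-squares, indexed by the vertices of
$G_n$. For $S\subseteq V(G_n)$, let $\tau(S)$ be the union of the squares
indexed by $S$. If $G_n[S]$ is connected, then $\tau(S)$ is spanned by a
cycle, and hence by a path. To see this, start with the $4$-cycles of the
squares. For each edge of a spanning tree of $G_n[S]$, exchange the two
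facing sides of its squares for the two edges that join these squares.
Each exchange merges two cycles into one.

Fix a conflict-free coloring of $G_m$. We show by induction on $|S|$ that
$\tau(S)$ has at least $\chium(G_n[S])$ colors, the empty set being
trivial. If $G_n[S]$ is disconnected, apply induction to a component with
the largest $\chium$. If it is connected, some color occurs exactly once
in $\tau(S)$, say in the square of $v$. Then $\tau(S\setminus\{v\})$ has
fewer colors than $\tau(S)$, whereas deleting $v$ lowers $\chium$ by at
most one, since $v$ can be given a new largest color. Taking $S=V(G_n)$
finishes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The bounds above do not determine the asymptotic value of $\chium(G_m)$.
Cases~1 and~2 gain two colors for each unit by which the side of the grid
shrinks, so the constant $5/3$ comes from case~3 alone. Cheilaris and
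T\'oth identified the same obstacle in their proof, and suggested a
recursion on rectangular grids. The proofs of both of our lemmas adapt to
rectangles, and it would be interesting to see how far such a recursion
can go. In particular, is $\chium(G_m)\ge2m-o(m)$?

\end{document}
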